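\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\pp}{\mathbf p}
\newcommand{\BA}{\mathrm{BA}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Decay and non-decay of Lagrange constants]{Decay and non-decay of Lagrange constants: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Bugeaud, Broderick, Fishman, and Simmons proved that the decaying badly approximable numbers have full Hausdorff dimension, and that the non-decaying badly approximable points form a hyperplane winning set. We give short, elementary proofs of both of their theorems at full strength. For decay, we apply Euclid's algorithm to the residues of the convergents of a random continued fraction. For non-decay, we reduce the problem to a game with a single multiplier.
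\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $d\in\N=\{1,2,\dots\}$, and equip $\R^d$ with a norm. The \emph{Lagrange constant} of $\xx\in\R^d$ is
\[
L(\xx)=\liminf_{q\to\infty}q^{1/d}\dist(q\xx,\Z^d),
\]
and $\BA_d=\{\xx:L(\xx)>0\}$ is the set of \emph{badly approximable} points. For $i,j\in\N$ we have $\dist(iq\xx,\Z^d)\le j\dist(q\frac ij\xx,\Z^d)$, and hence
\begin{equation}\label{trivial}
L\left(\frac ij\xx\right)\ge\frac{L(\xx)}{i^{1/d}j}.
\end{equation}
Following \cite{BFS}, we say that $\xx\in\BA_d$ is \emph{decaying} if this bound has the right order of magnitude for $j=1$, that is, if $\sup_i i^{1/d}L(i\xx)<\infty$. Y.~Bugeaud posed the following problem.

\begin{question}[{\cite[Problem 4.4]{Bugeaud}}]\label{question}
How large, in the sense of Hausdorff dimension, are the decaying and the non-decaying parts of $\BA_d$?
\end{question}

For $d=1$, Badziahin, Bugeaud, Einsiedler, and Kleinbock \cite[Theorem 3.3]{BBEK} showed that a badly approximable number is decaying if its sequence of partial quotients is eventually recurrent, while Badziahin and Harrap \cite[Theorem 15]{BH} showed that the non-decaying numbers have full dimension. Broderick, Fishman, and Simmons \cite{BFS} obtained full dimension for the non-decaying part for every $d$, and for the decaying part for $d=1$, as consequences of two more precise theorems. The purpose of this note is to give simpler proofs of those two theorems.

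\subsection{Main results}
The first theorem is stated in \cite{BFS} for a sequence of distinct rational multipliers. Real multipliers cost nothing extra.

\begin{theorem}[\cite{BFS}]\label{slow}
Let $r_1,r_2,\dots$ be real numbers with $r_k\ne0$ for infinitely many $k$, and let $g:\N\to(0,\infty)$ tend to infinity. Then
\begin{equation}\label{slowset}
\Big\{\xx\in\BA_d:\limsup_{k\to\infty}g(k)L(r_k\xx)=\infty\Big\}
\end{equation}
is a hyperplane winning set.
\end{theorem}

The choice $r_k=k$, $g(k)=k^{1/d}$ settles the non-decaying half of Question \ref{question}. The proof in \cite[\S3]{BFS} extracts a subsequence of the multipliers and builds a strategy that treats all of its terms at once, each with its own constant and its own ranges of denominators. We observe instead that \eqref{slowset} is a countable intersection of sets, each of which can be won by attending to \emph{one} multiplier. The point is that this multiplier may be chosen after the parameter of the game is known. What remains is the usual strategy for $\BA_d$.

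The second theorem settles the decaying half of Question \ref{question} for $d=1$.

\begin{theorem}[\cite{BFS}]\label{fast}
The set of $x\in\BA_1$ such that
\begin{equation}\label{fastineq}
L\left(\frac ijx\right)\le\frac1{ij}\quad\text{for all coprime }i,j\in\N
\end{equation}
has Hausdorff dimension $1$.
\end{theorem}

Since $L(-x)=L(x)$, this also covers negative fractions, with $|ij|$ in place of $ij$.

The proof in \cite[\S4]{BFS} rests on the Banach--Mazur--Schmidt game of \cite{FRS}. It uses the quasisymmetric invariance of that game, a dimension estimate for complements of its winning sets, the Ahlfors regularity of self-conformal sets, and Jarn\'ik's theorem that $\dim\BA_1=1$. Its arithmetic part shows that certain matrices generate $\mathrm{SL}^\pm(2,\Z/ij\Z)$. Our proof needs none of these results, and assumes only the basic formulas for continued fractions. It also shows that \eqref{fastineq} can be sharpened to equality in \eqref{trivial}; see Remark \ref{equality}.

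We keep two ideas from \cite{BFS}. One is to look for convergents $p_n/q_n$ with $j\mid p_n$ and $i\mid q_n$. The other is that the digits $1$ and $2$ suffice to produce them, because inverses come for free modulo an integer; this is also familiar from work on Zaremba's conjecture \cite[Lemma B.2]{Huang}. The estimate on cylinders behind our dimension bound is essentially Jarn\'ik's \cite{Jarnik}. For Lebesgue almost every number, the residues of convergents were studied by Sz\"usz, Moeckel, and Jager and Liardet (see \cite{Borda}), but those results do not apply to the null set $\BA_1$.

\section{Games}\label{games}

We need only the \emph{hyperplane game} of \cite{BFKRW}, and only for Theorem \ref{slow}. We use the version in \cite[\S2]{BFS}. There is a parameter $0<\beta<1/3$, and Bob opens with any closed Euclidean ball $B_1\subset\R^d$, of radius $\rho_1>0$. On turn $n$, Alice names an affine hyperplane $H_n$. Bob replies with a closed ball $B_{n+1}\subset B_n$ of radius $\rho_{n+1}=\beta\rho_n$ that misses the $\beta\rho_n$-neighborhood of $H_n$. (The rules in \cite{BFS} also let Alice use a thinner neighborhood, which never helps her.) The \emph{outcome} is the point common to all the balls. A set is \emph{hyperplane winning} if, for every $\beta$, Alice can force the outcome to lie in it.

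Hyperplane winning sets have dimension $d$ \cite[Proposition 2.3(a)]{BFKRW}. The only property used in our proofs is the following standard one. We recall the argument, which goes back to Schmidt \cite{Schmidt}.

\begin{proposition}[{\cite[Proposition 2.3(b)]{BFKRW}}]\label{intersection}
If $S_1,S_2,\dots$ are hyperplane winning, then so is $\bigcap_mS_m$.
\end{proposition}

\begin{proof}
The moves $B_n,H_n$ with $n\equiv2^{m-1}\pmod{2^m}$ form a legal play for the parameter $\beta^{2^m}$. On these turns Alice follows her strategy for $S_m$ with that parameter.
\end{proof}

\section{Proof of Theorem \ref{slow}}

The set \eqref{slowset} does not depend on the norm, so we use the Euclidean one. The next lemma records the constant in the standard proof that $\BA_d$ is hyperplane winning \cite[Theorem 2.5]{BFKRW}. The determinant argument in it is Davenport's (see \cite[Lemma 4]{KTV}).

\begin{lemma}\label{single}
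Let $r\ne0$ be real. In the game with parameter $\beta$, Alice can force the outcome $\xx$ to satisfy $L(r\xx)\ge\beta^2/4$.
\end{lemma}

\begin{proof}
The rules are invariant under $\xx\mapsto r\xx$, so we may assume that $r=1$. Let $2B_n$ be the ball of radius $2\rho_n$ concentric with $B_n$. The points $\pp/q\in2B_n$ with $(\pp,q)\in\Z^d\times\N$ and $q^{-1-1/d}>4\rho_n$ lie in one hyperplane. Indeed, suppose that $d+1$ of them, $\yy_\ell=\pp_\ell/q_\ell$ for $0\le\ell\le d$, were affinely independent. Then the integer matrix with rows $(q_\ell,\pp_\ell)$ would be nonsingular, and Hadamard's inequality would give
\[
(4\rho_n)^d<\frac1{q_0\cdots q_d}\le|\det(\yy_1-\yy_0,\dots,\yy_d-\yy_0)|\le(4\rho_n)^d.
\]
Alice takes such a hyperplane as $H_n$.

For every large $q$ there is an $n$ with $4\rho_n<q^{-1-1/d}\le4\rho_n/\beta$. Each point $\pp/q$ then lies on $H_n$ or outside $2B_n$. In both cases $\|\xx-\pp/q\|\ge\beta\rho_n\ge\frac14\beta^2q^{-1-1/d}$.
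\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
The set \eqref{slowset} is the intersection of $\BA_d$ with the sets
\[
S_m=\{\xx: g(k)L(r_k\xx)>m\text{ for some }k\ge m\}\qquad(m\in\N).
\]
By Lemma \ref{single}, $\BA_d$ is hyperplane winning. So is each $S_m$: given $\beta$, Alice picks $k\ge m$ with $r_k\ne0$ and $g(k)>4m/\beta^2$, and applies the lemma with $r=r_k$. Proposition \ref{intersection} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{fast}}

Fix an integer $M\ge3$. A \emph{digit} is an element of $\{1,\dots,M\}$, and a \emph{word} is a finite string of digits. Let $F_M\subset\BA_1$ be the set of numbers $x=[0;a_1,a_2,\dots]$ for which every $a_n$ is a digit. The words $a_1\cdots a_n$ are the \emph{prefixes} of $x$. We use the following standard facts \cite{Khinchin}. The convergents $p_n/q_n$ of $x$ satisfy $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(0,1)$, and
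\begin{equation}\label{cf}
(p_{n+1},q_{n+1})=a_{n+1}(p_n,q_n)+(p_{n-1},q_{n-1}),\qquad q_n|q_nx-p_n|<1.
\end{equation}
The irrationals whose expansion begins with $w=a_1\cdots a_n$ are those of an open interval $I_w\subset(0,1)$, called a \emph{cylinder}, of length $|I_w|=1/(q_n(q_n+q_{n-1}))$.

Writing $\theta=q_{n-1}/q_n\in[0,1]$ and $\delta=(M+2)^{-2}$, we get for every digit $a$
\begin{equation}\label{ratio}
\frac{|I_{wa}|}{|I_w|}=\frac{1+\theta}{(a+\theta)(a+1+\theta)}\in\Big[\delta,\frac12\Big].
\end{equation}
The sum of these ratios over all digits telescopes to $M/(M+1+\theta)$, which lies between $M/(M+2)$ and $1$. Now choose the digits of $x$ at random, one after another, letting $a$ follow the prefix $w$ with probability $P(a\mid w)$ proportional to $|I_{wa}|$. Thus
\begin{equation}\label{prob}
\delta\le P(a\mid w)\le\Big(1+\frac2M\Big)\frac{|I_{wa}|}{|I_w|}.
\end{equation}
Let $\mu$ be the distribution of $x$, a probability measure on $F_M$.

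\begin{proposition}\label{typical}
If $i,j\in\N$ are coprime, then $L\big(\frac ijx\big)\le\frac1{ij}$ for $\mu$-almost every $x$.
\end{proposition}

The proposition will come from the lower bound in \eqref{prob}. First we use the upper bound to derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{fast}]
Define $s\in(0,1)$ by $2^{1-s}=1+2/M$. Since $2^{1-s}t\le t^s$ for $0<t\le1/2$, \eqref{ratio} and \eqref{prob} give $P(a\mid w)\le(|I_{wa}|/|I_w|)^s$. Hence $\mu(I_w)\le|I_w|^s$ for every word $w$.

Let $J$ be an interval with $0<|J|<1$. For each point of $J\cap F_M$, take the largest cylinder of length at most $|J|$ containing it. The distinct cylinders so obtained are disjoint, are longer than $\delta|J|$ by \eqref{ratio}, and lie in an interval of length $3|J|$. So there are at most $3/\delta$ of them, and $\mu(J)\le(3/\delta)|J|^s$.

By Proposition \ref{typical}, the set of $x\in F_M$ satisfying \eqref{fastineq} has measure $1$. Every countable cover of it by such intervals therefore has $\sum|J|^s\ge\delta/3$, so its dimension is at least $s$. Finally, $s\to1$ as $M\to\infty$.
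\end{proof}

To prove the proposition we do not steer the expansion towards a prescribed residue. We look at the residues that recur, and show that they are closed under the steps of Euclid's algorithm. The closure comes from the following special case of L\'evy's conditional Borel--Cantelli lemma.

\begin{lemma}\label{follow}
Let $A$ be a set of words and let $a$ be a digit. Almost surely, if infinitely many prefixes of $x$ lie in $A$, then infinitely many of those prefixes are followed by $a$.
\end{lemma}

\begin{proof}
Fix $m$. Let $E_k$ be the event that at least $k$ prefixes of length $\ge m$ lie in $A$ and that none of the first $k$ of them is followed by $a$. Conditioning on the $k$th such prefix and using \eqref{prob}, we get $\mu(E_k)\le(1-\delta)\mu(E_{k-1})$. So $\bigcap_kE_k$ is null. The union of these null sets over $m$ contains every exception.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typical}]
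Put $u_n=ip_n+jq_n$, and call $(u_{n-1},u_n)\in(\Z/ij\Z)^2$ the \emph{state} of the prefix $a_1\cdots a_n$. By \eqref{cf}, appending a digit $a$ changes the state by the bijection
\[
T_a(u,v)=(v,u+av).
\]
Let $\Sigma$ be the set of states that occur for infinitely many prefixes of $x$; it is finite and nonempty. Apply Lemma \ref{follow}, for each state, to the set of words having that state. We find that almost surely $T_a\Sigma\subset\Sigma$, and hence $T_a\Sigma=\Sigma$, for every digit $a$. Then $\Sigma$ is also invariant under
\[
T_2^{-1}T_1:(u,v)\mapsto(u-v,v)\qquad\text{and}\qquad T_1T_2^{-1}:(u,v)\mapsto(u,v-u).
\]
Represent any state in $\Sigma$ by two nonnegative integers, and keep subtracting the smaller from the larger until one of them is zero. The resulting state is still in $\Sigma$, so $ij\mid ip_n+jq_n$ for infinitely many $n$.

For these $n$, the numbers $p=p_n/j$ and $q=q_n/i$ are integers, since $i$ and $j$ are coprime. By \eqref{cf},
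\begin{equation}\label{transfer}
q\Big|q\,\frac ijx-p\Big|=\frac{q_n|q_nx-p_n|}{ij}<\frac1{ij}.
\end{equation}
As $q\to\infty$ with $n$, the proposition follows.
\end{proof}

\begin{remark}\label{equality}
Although Theorem \ref{fast} does not require it, almost every $x$ in fact satisfies
\[
L\left(\frac ijx\right)=\frac{L(x)}{ij}\quad\text{for all coprime }i,j\in\N,
\]
so the badly approximable numbers with this property also have dimension $1$. (Tseng \cite{Tseng} obtains related equalities for finitely many rational translates, also by attaining the Lagrange constant along convergents in prescribed residue classes.)

To see this, fix $i$, $j$, and $\varepsilon>0$, and recall Perron's formulas \cite[Chapter 1]{CF}:
\[
L(x)=\liminf_{n\to\infty}q_n|q_nx-p_n|,\qquad
\frac1{q_n|q_nx-p_n|}=[a_{n+1};a_{n+2},\dots]+[0;a_n,\dots,a_1].
\]
Copy long words $w$ and $w'$ from the two sides of an index at which the lower limit is nearly attained. Then $q_n|q_nx-p_n|<L(x)+\varepsilon$ whenever $a_1\cdots a_n$ ends with $w$ and is followed by $w'$. We showed that $\Sigma$ contains a state $(u,0)$. Since each $T_a$ permutes $\Sigma$, appending $w$ carries some $\sigma\in\Sigma$ to $(u,0)$. By repeated use of Lemma \ref{follow}, almost surely every state in $\Sigma$ is followed infinitely often by every word. In particular $\sigma$ is followed infinitely often by $ww'$, and the identity in \eqref{transfer} gives $L\big(\frac ijx\big)\le(L(x)+\varepsilon)/(ij)$. Now let $\varepsilon\to0$ and use \eqref{trivial}.
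\end{remark}

\end{document}
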